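\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lp}[1]{\mathbf{L}^{#1}}
\newcommand{\Ck}[1]{\mathbf{C}^{#1}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pt}{\partial}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{Differentiability and Control of Entropy Solutions\\ in Several Space Dimensions}
\author{Claude}
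\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We develop a first order calculus for entropy solutions to scalar conservation laws in any space dimension, with initial data that are merely bounded. For every $\Ck1$ flux, the Kru\v zkov semigroup is weakly G\^ateaux differentiable outside a Gaussian null set of data. Its derivative is a measure that solves the linearized equation, and integral costs have a gradient given by an adjoint state. For genuinely nonlinear fluxes we also bound the first variation of the cost at \emph{every} datum. This gives a necessary condition valid at every minimizer. It also gives differentiability in the presence of non characteristic shocks, with no assumption on the structure of the perturbed solutions. A planar example shows that the derivative can concentrate at a point.

\medskip
\noindent\textit{2020 Mathematics Subject Classification:} 35L65, 35L67, 49K20, 49K40
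\end{abstract}

\section{Introduction}

Consider the scalar conservation law in $N$ space dimensions
\begin{equation}\label{eq:CL}
\left\{\begin{array}{l}
\pt_t\rho+\dv f(\rho)=0\\
\rho(0,x)=\rho_o(x)
\end{array}\right.
\end{equation}
and a cost evaluated on its entropy solution $\rho(t)=S_t\rho_o$,
\begin{equation}\label{eq:J}
J(\rho_o)=\int_0^T\!\!\int_{\R^N} g\bigl(t,x,\rho(t,x)\bigr)\dd x\dd t+\int_{\R^N}G\bigl(x,\rho(T,x)\bigr)\dd x\,.
\end{equation}
We want to differentiate $S_t$ and $J$ with respect to $\rho_o$, and to find conditions satisfied by the minimizers of $J$.

Colombo, Herty and Mercier~\cite{CHM} carried out this program for the continuity equation with a \emph{non local} speed. They contrasted their results with the local equation~\eqref{eq:CL}, for which a satisfactory optimality criterion was missing. The obstruction is that a perturbation of $\rho_o$ moves the shocks. The difference quotients then concentrate exactly where the coefficient $f'(\rho)$ of the linearized equation is undefined.

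Our first result, Theorem~\ref{thm:ae}, holds for any $\Ck1$ flux and requires no regularity of the solution, not even bounded variation. At almost every datum, the difference quotients of $S_t$ converge to a measure $r(t)$ that depends linearly on the direction $r_o$ and solves
\begin{equation}\label{eq:lin}
\left\{\begin{array}{l}
\pt_t r+\dv\bigl(\av{f'}\,r\bigr)=0\\
r(0)=r_o\,.
\end{array}\right.
\end{equation}
Here $\av{f'}$ is the mean of $f'$ between the approximate lower and upper limits of $\rho(t)$, so that it is defined at every point. At the same data all the costs~\eqref{eq:J} are differentiable, and their gradients are computed along the integral curves of $\av{f'}$.

A minimizer may well be an exceptional datum. We therefore study next the first variation of $J$ at an arbitrary $\rho_o\in\Lp\infty$, for genuinely nonlinear $f$. Theorem~\ref{thm:every} bounds it by means of a lower and an upper adjoint state, both defined from the unperturbed solution alone. This yields a necessary condition at \emph{every} minimizer, see Theorem~\ref{thm:opt}. The two states coincide if the characteristics meet only regions of Lipschitz continuity and non characteristic shocks. Then $J$ is differentiable, see Theorem~\ref{thm:reg}, even along perturbations that destroy the shock structure.

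For $N=1$ there are well developed theories, based on generalized tangent vectors~\cite{BM}, shift differentials~\cite{BG}, duality solutions~\cite{BJ} and shift variations~\cite{U}. They use the order of the real line, together with a convex flux or a finite number of shocks. Linearizing through Vol'pert's mean value~\cite{V} was proposed as a formalism in~\cite{BP}. For $N=2$, Lecaros and Zuazua~\cite{LZ} built descent methods on a linearization that accounts for the position of a shock. A sensitivity calculus for multidimensional balance laws, with its numerical implementation, is the subject of~\cite{DHKM}. We know of no earlier differentiability theorem, or necessary condition, for general entropy solutions with $N\geq2$. Among the tools we borrow, the main ones are Silvestre's oscillation estimate~\cite{Si}, Serre's description of non planar shocks~\cite{Se} and Ambrosio's superposition principle~\cite{AGS}.

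Two limitations should be stated. We prove uniqueness for~\eqref{eq:lin} only in the setting of Theorem~\ref{thm:reg}. Moreover, if characteristics meet characteristic shocks or other singularities, the necessary condition may only confine the adjoint state to an interval. Some exceptional behavior does occur: in Proposition~\ref{prop:triple}, three planar shocks drive the whole derivative into a Dirac mass, which does not solve~\eqref{eq:lin}.

Section~\ref{sec:main} contains the main statements. Sections~\ref{sec:design} and~\ref{sec:ped} deal with inverse design and with a crowd model. All proofs are collected in Section~\ref{sec:proofs}.

\section{Notation and Main Results}\label{sec:main}

\subsection{Assumptions and Mean Values}

We write $\R_+=[0,+\infty[$, $a^\pm=\max\{\pm a,0\}$, and $|A|$ for the Lebesgue measure of $A$. Finite measures converge \emph{narrowly} if they converge against all bounded continuous functions. The image of a measure $r$ under a map $X$ is $X_\#r$. The time $T>0$ is fixed. We use the following assumptions.
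\begin{description}
\item[(F1)] $f\in\Ck1(\R;\R^N)$.
\item[(F2)] $f\in\Ck2(\R;\R^N)$ and for each bounded interval $I$ there are $C,\beta>0$ such that, for all unit vectors $(\tau,\xi)\in\R^{1+N}$ and all $\delta>0$,
\[
\bigl|\{v\in I:\ |\tau+\xi\cdot f'(v)|<\delta\}\bigr|\leq C\delta^\beta .
\]
\item[(J)] $g$, $G$, $\pt_\rho g$ and $\pt_\rho G$ are continuous and vanish for $x$ outside a compact set.
\end{description}
Condition \textbf{(F2)} is the genuine nonlinearity of~\cite{LPT}. It holds, for instance, for $f(v)=(v^2,\dots,v^{N+1})$. Under \textbf{(F1)}, each $\rho_o\in\Lp\infty(\R^N)$ yields a unique bounded Kru\v zkov solution $\rho\in\Ck0(\R_+;\Lp1_{\rm loc})$, see~\cite{K}.

The approximate upper and lower limits of $u\in\Lp\infty(\R^N)$ are
\[
u^\vee(x)=\inf\bigl\{k:\ \{u>k\}\text{ has density $0$ at }x\bigr\},\qquad u^\wedge=-(-u)^\vee .
\]
They are Borel functions of the pair $(u,x)$, for the $\Lp1_{\rm loc}$ topology on $u$. For a continuous $\phi=\phi(x,v)$ we set
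\begin{equation}\label{eq:av}
\av{\phi}_u(x)=\int_0^1\phi\bigl(x,(1-\theta)u^\wedge(x)+\theta u^\vee(x)\bigr)\dd\theta .
\end{equation}
When $u=\rho(t)$ we write $\av\phi(t,x)$. Thus $\av{f'}$ equals $f'(\rho)$ where $\rho$ is continuous, and equals the Rankine--Hugoniot vector $[f(\rho)]/[\rho]$ on a shock.

\subsection{Differentiability at Almost Every Datum}

\begin{definition}[\cite{P}]
A Borel subset of a separable Banach space is \emph{Gaussian null} if it is negligible for every non degenerate Gaussian measure, centered or not.
\end{definition}

In finite dimension these are the Lebesgue null Borel sets. The complement of a Gaussian null set is always dense. The space in which the data vary can be chosen freely, subject to:
\begin{description}
\item[(E)] $E$ is a separable Banach space, continuously embedded in $(\Lp1\cap\Lp\infty)(\R^N)$ and dense in $\Lp1(\R^N)$.
\end{description}

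\begin{theorem}\label{thm:ae}
Let \textbf{(F1)} and \textbf{(E)} hold and fix any $\rho_*\in\Lp\infty(\R^N)$. There is a Gaussian null set $\mathcal N\subset E$ with the following property. For each $\rho_o\in\rho_*+(E\setminus\mathcal N)$ there is a measurable family of probability measures $P_x$, concentrated for a.e.~$x\in\R^N$ on the Lipschitz solutions to
\begin{equation}\label{eq:ode}
\dot\gamma(t)=\av{f'}\bigl(t,\gamma(t)\bigr)\quad\text{for a.e. }t\in[0,T],\qquad\gamma(0)=x,
\end{equation}
such that for all $r_o\in(\Lp1\cap\Lp\infty)(\R^N)$:
\begin{enumerate}
\item For every $t\in[0,T]$, the quotient $\bigl(S_t(\rho_o+hr_o)-S_t\rho_o\bigr)/h$ converges narrowly as $h\to0$ to the measure $r(t)$ given by
\begin{equation}\label{eq:rep}
\int\phi\dd r(t)=\int_{\R^N}r_o(x)\int\phi\bigl(\gamma(t)\bigr)\dd P_x(\gamma)\dd x .
\end{equation}
\item The measure $r$ solves~\eqref{eq:lin} in the sense of distributions.
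\item For every cost satisfying \textbf{(J)}, $\displaystyle\lim_{h\to0}\frac{J(\rho_o+hr_o)-J(\rho_o)}h=\int_{\R^N}p\,r_o\dd x$, where
\begin{equation}\label{eq:p}
p(x)=\int\left[\int_0^T\av{\pt_\rho g}\bigl(t,\gamma(t)\bigr)\dd t+\av{\pt_\rho G}\bigl(T,\gamma(T)\bigr)\right]\mathrm dP_x(\gamma).
\end{equation}
\end{enumerate}
\end{theorem}

Formula~\eqref{eq:p} is the method of characteristics for the adjoint problem $\pt_tp+\av{f'}\cdot\nabla p=-\av{\pt_\rho g}$, $p(T)=\av{\pt_\rho G}$, read at time $0$. Note that $\mathcal N$ depends neither on the direction nor on the cost.

\subsection{The First Variation at Every Datum}

Assume \textbf{(F2)} and fix an arbitrary $\rho_o\in\Lp\infty(\R^N)$. For a bounded function $w$ of $z=(t,x)$, let $\underline w(z)$ and $\overline w(z)$ be the limits of the essential infimum and supremum of $w$ on shrinking neighborhoods of $z$. By~\cite{Si}, for $t>0$ we have $\underline\rho=\overline\rho$ outside a rectifiable set of codimension one.

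\begin{definition}\label{def:shock}
A point $z\in\R_+\times\R^N$ is a \emph{regular shock point} if a Lipschitz hypersurface through $z$ splits a relative neighborhood of $z$ into two parts, on which $\rho$ equals Lipschitz functions $\rho_-<\rho_+$, and if for some $c>0$
\begin{equation}\label{eq:ole}
n_x\cdot\bigl(f(v)-f(\rho_-)-(v-\rho_-)\,b\bigr)\geq c\,(v-\rho_-)(\rho_+-v),\qquad b=\frac{f(\rho_+)-f(\rho_-)}{\rho_+-\rho_-},
\end{equation}
at a.e.~point of the hypersurface and for all $v\in[\rho_-,\rho_+]$. Here $(n_t,n_x)$ is the unit normal pointing towards the side of $\rho_+$. The set of these points is denoted by $\Gamma$, and its section at time $t$ by $\Gamma_t$.
\end{definition}

Inequality~\eqref{eq:ole} is the strict form of Oleinik's condition; compare with the uniformly non characteristic shocks of~\cite{Se}. The set $\Gamma$ is locally closed. We make no assumption on $\rho$ outside it. We say that a curve $\gamma$ \emph{ends on a shock} if $\gamma(t)\in\Gamma_t$ for all $t$ in some interval $[T-\tau,T]$ with $\tau>0$.

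\begin{definition}\label{def:char}
A \emph{characteristic} is a Lipschitz curve $\gamma\colon[0,T]\to\R^N$, together with a measurable family $(\nu_t)_{t\in[0,T]}$ of probability measures on $\R$, such that:
\begin{enumerate}
\item $\dot\gamma(t)=\int f'\dd\nu_t$ for a.e.~$t$;
\item $\spt\nu_t\subseteq\bigl[\underline\rho(t,\gamma(t)),\overline\rho(t,\gamma(t))\bigr]$ for a.e.~$t$ and for $t=T$;
\item $\nu_t$ is uniform on this interval for a.e.~$t$ such that $\gamma(t)\in\Gamma_t$, and also for $t=T$ if $\gamma$ ends on a shock.
\end{enumerate}
\end{definition}

The first two conditions are those of generalized characteristics~\cite{D}. For $N\geq2$ they leave free the velocity tangential to a shock, which the third condition determines. Define
\[
I(\gamma,\nu)=\int_0^T\!\!\int\pt_\rho g\bigl(t,\gamma(t),v\bigr)\dd\nu_t(v)\dd t+\int\pt_\rho G\bigl(\gamma(T),v\bigr)\dd\nu_T(v).
\]
The \emph{lower and upper adjoint states} $p_-(x)$ and $p_+(x)$ are the infimum and the supremum of $I$ over the characteristics with $\gamma(0)=x$. We allow the following perturbations of $\rho_o$.
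\begin{description}
\item[(P)] The family $(\rho_{o,h})_{h\in]0,1]}$ is bounded in $\Lp\infty$, $\rho_{o,h}-\rho_o\in\Lp1$, and $(\rho_{o,h}-\rho_o)^\pm/h$ converge narrowly to finite measures $r_{o,\pm}$ as $h\to0^+$.
\end{description}
This covers $\rho_o+hr_o$, displacements of initial discontinuities, and needle variations. We write $r_o=r_{o,+}-r_{o,-}$.

\begin{theorem}\label{thm:every}
Let \textbf{(F2)}, \textbf{(J)} and \textbf{(P)} hold. At least one characteristic starts from each point, and $p_\pm$ are bounded and universally measurable. Every limit point $L$ of $\bigl(J(\rho_{o,h})-J(\rho_o)\bigr)/h$ as $h\to0^+$ satisfies
\begin{equation}\label{eq:sand}
\int p_-\dd r_{o,+}-\int p_+\dd r_{o,-}\ \leq\ L\ \leq\ \int p_+\dd r_{o,+}-\int p_-\dd r_{o,-}\,.
\end{equation}
If, for $(r_{o,+}+r_{o,-})$-a.e.~$x$, all characteristics from $x$ have the same curve $X(\cdot\,;x)$, then
\begin{equation}\label{eq:push}
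\frac{S_t\rho_{o,h}-S_t\rho_o}h\to X(t;\cdot)_\#r_o\quad\text{narrowly, for all }t\in[0,T].
\end{equation}
\end{theorem}

We now give a condition under which the bounds~\eqref{eq:sand} coincide. A point $z$ is \emph{regular} if $z\in\Gamma$ or if $\rho$ is Lipschitz near $z$. It is \emph{forward regular} if, for some $\epsilon>0$, $\rho$ coincides on the open cone
\begin{equation}\label{eq:cone}
\Bigl\{z+\tau(1,\xi):\ 0<\tau<\epsilon,\ \dist\bigl(\xi,\operatorname{co}f'([\underline\rho(z),\overline\rho(z)])\bigr)<\epsilon\Bigr\}
\end{equation}
with a Kru\v zkov solution for which $z$ is regular. For example, waves may merge at $z$ into one regular shock, provided the incoming ones stay outside this cone.

\begin{theorem}\label{thm:reg}
Let \textbf{(F2)}, \textbf{(J)} and \textbf{(P)} hold. Assume that from $(r_{o,+}+r_{o,-})$-a.e.~$x$ there starts a characteristic $X(\cdot\,;x)$ that meets only forward regular points for $t<T$, and that ends either on a shock or at a point where $\underline\rho=\overline\rho$. Then~\eqref{eq:push} holds, the limit solves~\eqref{eq:lin}, and
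\[
\lim_{h\to0^+}\frac{J(\rho_{o,h})-J(\rho_o)}h=\int\left[\int_0^T\av{\pt_\rho g}\bigl(t,X(t;x)\bigr)\dd t+\av{\pt_\rho G}\bigl(T,X(T;x)\bigr)\right]\mathrm dr_o(x).
\]
If $r_o\geq0$, then~\eqref{eq:lin} has no other narrowly continuous non negative solution.
\end{theorem}

\subsection{Necessary Optimality Conditions}

Let $\mathcal A\subset\Lp\infty(\R^N)$ be a convex set of admissible data, any two of which differ by an $\Lp1$ function. Let $\mathcal R\colon\mathcal A\to\R$ be a convex cost of the control, such as a norm or the total variation.

\begin{theorem}\label{thm:opt}
Let \textbf{(F2)} and \textbf{(J)} hold, and let $\rho_o$ minimize $J+\mathcal R$ on $\mathcal A$. Then there exists $p\in\Lp\infty(\R^N)$, with $p_-\leq p\leq p_+$ a.e., such that
\begin{equation}\label{eq:VI}
\int_{\R^N}p\,(\sigma-\rho_o)\dd x+\mathcal R(\sigma)-\mathcal R(\rho_o)\geq0\qquad\text{for all }\sigma\in\mathcal A .
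\end{equation}
\end{theorem}

If the datum is affected by a Gaussian error, however small, the adjoint state is single valued at every minimizer and \textbf{(F2)} is not needed.

\begin{proposition}\label{prop:noise}
Let \textbf{(F1)}, \textbf{(E)} and \textbf{(J)} hold, with $\pt_\rho g$ and $\pt_\rho G$ of polynomial growth. Let $\mathcal G$ be a non degenerate Gaussian measure on $E$. Then $J_{\mathcal G}(\rho_o)=\int J(\rho_o+u)\dd\mathcal G(u)$ is differentiable at every $\rho_o\in\Lp\infty$, in every direction of $\Lp1\cap\Lp\infty$. Its gradient $p$ is the weak$*$ $\mathcal G$-mean of the adjoint states~\eqref{eq:p} at $\rho_o+u$. Every minimizer of $J_{\mathcal G}+\mathcal R$ on $\mathcal A$ satisfies~\eqref{eq:VI} with this $p$.
\end{proposition}

\section{Inverse Design in the Presence of Shocks}\label{sec:design}

In the inverse design problem, see~\cite{LZ}, one looks for a datum whose evolution at time $T$ is close to a target $\rho_d$. For $\rho_d\in\Ck0(\R^N)$ and a weight $\psi\in\Ck0_c(\R^N)$, let
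\[
J(\rho_o)=\frac12\int_{\R^N}\psi\,(S_T\rho_o-\rho_d)^2\dd x .
\]
The controller acts in a compact set $\Omega$. Set $\Lambda_o=\max\{|f'(v)|:|v|\leq\norm{\rho_o}_{\Lp\infty}\}$.

\begin{theorem}\label{thm:design}
Let \textbf{(F2)} hold, and let all points $(t,x)$ with $t\in[0,T]$ and $\dist(x,\Omega)\leq\Lambda_ot$ be regular. Let \textbf{(P)} hold, each of $r_{o,\pm}$ being supported in $\Omega$ and being the sum of an $\Lp1$ function and of a measure on $\Gamma_0$. Then the derivative of $J$ along $\rho_{o,h}$ is $\int p\dd r_o$, where
\[
p(x)=\psi(y)\left(\frac{\underline\rho(T,y)+\overline\rho(T,y)}2-\rho_d(y)\right),\qquad y=X(T;x).
\]
The curve $X(\cdot\,;x)$ moves with velocity $f'(\rho_o(x))$ until it meets $\Gamma$, and then along $\Gamma$ with velocity $[f(\rho)]/[\rho]$. In particular, if $\rho_o$ is optimal among the bounded data that agree with it outside $\Omega$, then $p=0$ a.e.~in $\Omega$.
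\end{theorem}

One might expect the derivative in a smooth direction to consist of an $\Lp1$ function and of a surface density on the shocks, describing their displacement. This is false, even for piecewise constant solutions.

\begin{proposition}\label{prop:triple}
Let $N=2$ and $f(v)=(v-v^3,v^2)$. Let $\rho_o=-2$ where $0<3x_2<2x_1$, $\rho_o=2$ where $0<-3x_2<2x_1$, and $\rho_o=0$ elsewhere. Then \textbf{(F2)} holds, $\rho_o$ is a stationary Kru\v zkov solution, and all points with $x\neq0$ are regular. For each $r_o\in\Lp\infty$ supported in the unit disk and each $t\geq3$,
\[
\frac{S_t(\rho_o+hr_o)-S_t\rho_o}h\to\left(\int r_o\dd x\right)\delta_0\quad\text{narrowly as }h\to0 .
\]
\end{proposition}

Here $\av{f'}(t,0)=(-3,0)$, while the Dirac mass is at rest. So~\eqref{eq:lin} fails when $\int r_o\neq0$, and the exceptional set in Theorem~\ref{thm:ae} cannot be removed. For the same reason, Definition~\ref{def:char} cannot require $\nu_t$ to be uniform at all points.

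\section{A Model for Pedestrian Flow}\label{sec:ped}

The differentiability argument also applies to equations that are both non local and nonlinear in $\rho$. Consider the crowd model of~\cite{CGL},
\begin{equation}\label{eq:ped}
\pt_t\rho+\dv\bigl(q(\rho)\,V(\rho)\bigr)=0,\qquad V(\rho)=\vec v(x)+\mathcal I(\rho*\nabla\eta),\qquad\mathcal I(\xi)=\frac{-\epsilon\,\xi}{\sqrt{1+|\xi|^2}}\,,
\end{equation}
with $q(\rho)=\rho\,v(\rho)$ and $\epsilon>0$. Unlike the model in~\cite{CHM}, it keeps the density below a maximal value $\rho_M$, and its solutions may develop shocks. We assume:
\begin{description}
\item[(C)] $v\in\Ck2$ is non increasing, $v(0)>0$ and $v(\rho_M)=0$; $\vec v\in\Ck2\cap\mathbf W^{1,\infty}$ with $\dv\vec v\in\mathbf W^{1,1}\cap\mathbf W^{1,\infty}$; $\eta\in\Ck3_c$ is non negative and has integral $1$.
\end{description}
By~\cite[Sections~2 and~3.1]{CGL}, each datum in $\mathcal X=(\Lp1\cap\mathbf{BV})(\R^N;[0,\rho_M])$ yields a unique entropy solution with values in $[0,\rho_M]$. On bounded subsets of $\mathcal X$, the solution map is Lipschitz from $\Lp1$ to $\Ck0([0,T];\Lp1)$.

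\begin{theorem}\label{thm:ped}
Let \textbf{(C)} hold and let $O$ be an open subset of a separable Banach space. Let the initial datum be an $\Lp1$-Lipschitz function of a control $u\in O$, with values in a bounded subset of $\mathcal X$. Call $\rho_u$ the solution to~\eqref{eq:ped}. Then, for $u$ outside a Gaussian null set, for every direction $e$ and every $t\in[0,T]$, the quotient $(\rho_{u+he}-\rho_u)(t)/h$ converges weakly$*$ to a measure $r(t)$, linear in $e$. With $\rho=\rho_u$,
\[
\pt_tr+\dv\Bigl(\av{q'}\,V(\rho)\,r+q(\rho)\,D\mathcal I(\rho*\nabla\eta)\,(r*\nabla\eta)\Bigr)=0 .
\]
Every cost satisfying \textbf{(J)} has derivative $\int_0^T\!\int\av{\pt_\rho g}\dd r(t)\dd t+\int\av{\pt_\rho G}\dd r(T)$ in the direction $e$.
\end{theorem}

\section{Detailed Proofs}\label{sec:proofs}

We use the following known facts.

\step{Comparison~\cite{K}.} The semigroup $S$ preserves the order, the $\Lp\infty$ bounds and the integral of $\Lp1$ differences, and it is an $\Lp1$ contraction. Two bounded Kru\v zkov solutions $w,\tilde w$ in an open set satisfy
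\begin{equation}\label{eq:kato}
\pt_t(w-\tilde w)^\pm+\dv\bigl(a(w,\tilde w)\,(w-\tilde w)^\pm\bigr)\leq0,\qquad a(v,v')=\int_0^1f'\bigl(v+\theta(v'-v)\bigr)\dd\theta .
\end{equation}
For a bounded continuous $\alpha\geq0$, put $\alpha^{[\ell]}(x)=\max_{|y-x|\leq\ell}\alpha(y)$. Let $\Lambda$ bound $|f'|$ on an interval containing the values of $w$ and $\tilde w$. Testing~\eqref{eq:kato} with $\alpha^{[\Lambda(t_2-t)]}$, first for $\alpha$ Lipschitz with compact support, gives for $t_1\leq t_2$
\begin{equation}\label{eq:weight}
\int\alpha\,(w-\tilde w)^\pm(t_2)\dd x\leq\int\alpha^{[\Lambda(t_2-t_1)]}\,(w-\tilde w)^\pm(t_1)\dd x .
\end{equation}

\step{Compactness and oscillation~\cite{LPT,Si}.} Under \textbf{(F2)}, uniformly bounded Kru\v zkov solutions in an open set are relatively compact in $\Lp1_{\rm loc}$. Moreover, for a constant $k$ and a ball $B$ whose double $2B$ lies in this set, Silvestre's estimate reads
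\[
\norm{(w-k)^\pm}_{\Lp\infty(B)}\leq C\norm{(w-k)^\pm}_{\Lp1(2B)}^{\beta'},
\]
with $C,\beta'>0$ depending only on $f$, $k$, $B$ and the bound on $w$. Choose $k>\overline w(z)$, or $k<\underline w(z)$, and a small ball around $z$. We obtain, for uniformly bounded solutions $w_n$ and interior points $z$,
\begin{equation}\label{eq:env}
w_n\to w\text{ in }\Lp1_{\rm loc},\ \ z_n\to z\quad\Longrightarrow\quad\underline w(z)\leq\liminf\underline w_n(z_n),\quad\limsup\overline w_n(z_n)\leq\overline w(z).
\end{equation}
By continuity in time, $\underline w(t,\cdot)\leq w(t)\leq\overline w(t,\cdot)$ a.e., for every $t$.

\step{Superposition~\cite[Theorem~8.2.1]{AGS}.} Let $r$ be a narrowly continuous curve of finite non negative measures solving $\pt_tr+\dv(ar)=0$, with $a$ bounded and Borel. Then $r(t)$ is, for all $t$, the image under $\gamma\mapsto\gamma(t)$ of one measure concentrated on the integral curves of $a$.

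\step{Gaussian measures~\cite{Bo,P}.} A locally Lipschitz real function on an open subset of a separable Banach space is G\^ateaux differentiable outside a Gaussian null set. The Cameron--Martin space of a non degenerate Gaussian measure is dense. A Borel set has measure zero if it is Lebesgue null on all lines parallel to a non zero vector of this space.

\subsection{A Lemma on Lipschitz Curves in $\Lp1$}

The next lemma is a chain rule of Vol'pert type that needs no regularity in $x$. The idea is to use the one dimensional chain rule in the parameter, and then to recognize the jumps in the parameter from a single member of the family.

\begin{lemma}\label{lem:chain}
Let $(u_\lambda)_{\lambda\in[0,1]}$ be bounded in $\Lp\infty(\R^N)$, with $\norm{u_\lambda-u_{\lambda'}}_{\Lp1}\leq L|\lambda-\lambda'|$. Then for a.e.~$\lambda$ the weak$*$ derivative $r_\lambda=\pt_\lambda u_\lambda$ exists as a finite measure, and for all $\phi\in\Ck0_c(\R^{N+1})$
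\begin{equation}\label{eq:chain}
\frac{\mathrm d}{\mathrm d\lambda}\int_{\R^N}\int_0^{u_\lambda(x)}\phi(x,v)\dd v\dd x=\int\av\phi_{u_\lambda}\dd r_\lambda .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{1.} \emph{A representative with bounded variation in $\lambda$.}
By monotone convergence along the dyadic partitions, the variation of $\lambda\mapsto u_\lambda(x)$ over the dyadic numbers has integral in $x$ at most $L$. Hence, for a.e.~$x$, the right limits $U(x,\lambda)$ along the dyadic numbers exist and define a right continuous function of bounded variation. By $\Lp1$ continuity,
\begin{equation}\label{eq:U}
U(\cdot,\lambda)=U(\cdot,\lambda-)=u_\lambda\quad\text{a.e., for each }\lambda\in\,]0,1[\,.
\end{equation}
Let $\sigma_x=\pt_\lambda U(x,\cdot)$, a measure on $]0,1[$, and $U_\pm(x,\lambda)=\sigma_x^\pm(]0,\lambda])$. Testing against a countable dense subset of $\Ck0_c(\R^N)$ shows that $r_\lambda$ exists for a.e.~$\lambda$, with total variation at most $L$. Moreover,
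\begin{equation}\label{eq:dis}
\sigma_x(\mathrm d\lambda)\dd x=r_\lambda(\mathrm dx)\dd\lambda,
\end{equation}
since both finite measures give to $\psi(x)\one_{]\lambda_1,\lambda_2]}(\lambda)$ the integral $\int\psi\,(u_{\lambda_2}-u_{\lambda_1})$. We claim that for a.e.~$x$ and for \emph{all} $\lambda\in\,]0,1[$
\begin{equation}\label{eq:claim}
[u_\lambda^\wedge(x),u_\lambda^\vee(x)]\ \text{ is the segment joining }U(x,\lambda-)\text{ and }U(x,\lambda).
\end{equation}

\step{2.} \emph{The interval is contained in the segment.}
At a.e.~$x$, all the functions $U(\cdot,0)$ and $U_\pm(\cdot,q)$ with $q$ rational are approximately continuous. If $q<\lambda<q'$, then $u_\lambda\leq U(\cdot,0)+U_+(\cdot,q')-U_-(\cdot,q)$ a.e. Take approximate limits at such an $x$ and let the rationals $q,q'$ tend to $\lambda$:
\[
u_\lambda^\vee(x)\leq U(x,\lambda-)+\sigma_x^+(\{\lambda\})=\max\{U(x,\lambda-),U(x,\lambda)\}.
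\]
The bound on $u_\lambda^\wedge$ is symmetric.

\step{3.} \emph{A density property.}
Let $\ell$ be a measurable function on $A\subseteq\R^N$. Then, for a.e.~$x\in A$, both $\{y\in A:\ell(y)\geq\ell(x)\}$ and $\{y\in A:\ell(y)\leq\ell(x)\}$ have positive upper density at $x$.

By symmetry, consider the first set. If the statement fails, there are $A'\subseteq A$ with $|A'|>0$ and $\varrho_o>0$ such that, for $x\in A'$ and $\varrho<\varrho_o$, this set fills at most a fraction $2^{-N-3}$ of $B(x,\varrho)$. Choose $\varrho<\varrho_o$ and a ball $D$ of radius $\varrho/2$ with $|A'\cap D|\geq|D|/2$. At least half of the pairs $(x,y)\in(A'\cap D)^2$ satisfy $\ell(y)\geq\ell(x)$. Therefore $|A'\cap D|^2/2\leq|A'\cap D|\,|D|/8$, a contradiction.

\step{4.} \emph{The segment is contained in the interval.}
Fix rationals $k$ and $0<q<q'<1$. Let $A$ be the set of those $x$ for which there is $\ell(x)\in\,]q,q'[$ such that $U(x,\lambda)-k$ has the sign of $\lambda-\ell(x)$ for all rational $\lambda\in\,]q,q'[\,\setminus\{\ell(x)\}$. Both $A$ and $\ell$ are measurable. For $x\in A$ and $\lambda=\ell(x)$, \eqref{eq:U} gives
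\[
u_\lambda\geq k\ \text{ a.e.~on }\{\ell\leq\ell(x)\},\qquad u_\lambda\leq k\ \text{ a.e.~on }\{\ell\geq\ell(x)\}.
\]
By Step~3, $u^\wedge_{\ell(x)}(x)\leq k\leq u^\vee_{\ell(x)}(x)$ for a.e.~$x\in A$. Whenever $U(x,\lambda-)<k<U(x,\lambda)$, we have $x\in A$ and $\ell(x)=\lambda$ for suitable $q,q'$. There are countably many triples $(k,q,q')$, and downward jumps are treated in the same way. Together with Step~2, this proves~\eqref{eq:claim}.

\step{5.} \emph{Conclusion.}
By~\eqref{eq:claim}, the chain rule for $\mathbf{BV}$ functions of one variable~\cite{V} reads, for a.e.~$x$,
\[
\int_{U(x,\lambda_1)}^{U(x,\lambda_2)}\phi(x,v)\dd v=\int_{]\lambda_1,\lambda_2]}\av\phi_{u_\lambda}(x)\dd\sigma_x(\lambda).
\]
Integrate in $x$, use~\eqref{eq:U} and~\eqref{eq:dis}, and differentiate in $\lambda_2$. This gives~\eqref{eq:chain} at a.e.~$\lambda$ for a countable dense set of $\phi$. The general case follows, since the difference quotients and the right hand side are bounded by $L\norm\phi_{\Lp\infty}$.
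\end{proof}

\subsection{Proof of Theorem~\ref{thm:ae}}

\begin{lemma}\label{lem:gauss}
Let $O$ be open in a separable Banach space $E$. Let $u\mapsto\rho_u\in\Ck0([0,T];\Lp1_{\rm loc})$ be defined on $O$. Assume that, locally in $u$ and uniformly in $t$, $\rho_u(t)$ is bounded in $\Lp\infty$ and $\norm{\rho_u(t)-\rho_{u'}(t)}_{\Lp1}\leq L\norm{u-u'}$. Then there is a Gaussian null set $\mathcal N$ with the following property. If $u\in O\setminus\mathcal N$, then for $t=T$ and for a.e.~$t$ there is a linear map $e\mapsto r_e(t)$, from $E$ to the finite measures, such that for all $e\in E$ and $\phi\in\Ck0_c(\R^{N+1})$
\begin{equation}\label{eq:kin}
\lim_{h\to0}\frac1h\int_{\R^N}\int_{\rho_u(t,x)}^{\rho_{u+he}(t,x)}\phi(x,v)\dd v\dd x=\int\av\phi_{\rho_u(t)}\dd r_e(t).
\end{equation}
\end{lemma}

\begin{proof}
Let $(\phi_j)$ be uniformly dense in $\Ck0_c(\R^{N+1})$ and set $\Phi_j(u,t)=\int\!\int_0^{\rho_u(t,x)}\phi_j\dd v\dd x$. These functions are continuous, and locally Lipschitz in $u$. Let $D$ be the Borel set of the pairs $(u,t)$ such that all $\Phi_j(\cdot,t)$ are G\^ateaux differentiable at $u$. On $D$, the limit in~\eqref{eq:kin} exists for all $\phi$. It defines a measure on $\R^{N+1}$, linear in $e$, with total variation at most $L\norm e$ and with support bounded in $v$. Let $r_e(t)$ be its marginal in $x$.

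Let $D'\subseteq D$ be the set where~\eqref{eq:kin} holds for all $e$ and $\phi$. Both sides are continuous in $e$ and in $\phi$. So it suffices to check the equality for the $\phi_j$ and for $e$ in any dense sequence. In particular, $D'$ is Borel.

Fix $t$ and a non degenerate Gaussian measure $\mathcal G$, and choose the dense sequence in its Cameron--Martin space. For $\mathcal G$-a.e.~$u\in O$ we have $(u,t)\in D$. For each $e$ in the sequence, Lemma~\ref{lem:chain} shows that the set of these $u$ at which~\eqref{eq:kin} fails is null on every line parallel to $e$. Hence $(u,t)\in D'$ for $\mathcal G$-a.e.~$u\in O$. By Fubini's theorem, the Borel set
\[
\mathcal N=\bigl\{u\in O:\ (u,T)\notin D'\ \text{ or }\ |\{t:(u,t)\notin D'\}|>0\bigr\}
\]
is $\mathcal G$-null. It does not depend on $\mathcal G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ae}]
Apply Lemma~\ref{lem:gauss} to $\rho_u(t)=S_t(\rho_*+u)$, and fix $\rho_o=\rho_*+u$ with $u\notin\mathcal N$. By the $\Lp1$ contraction, the quotients in~\eqref{eq:kin} for two directions differ by at most $\norm\phi_{\Lp\infty}$ times their $\Lp1$ distance. By \textbf{(E)}, the map $e\mapsto r_e(t)$ thus extends to a linear contraction $\Sigma_t$ on $\Lp1$, and~\eqref{eq:kin} holds for all directions $r_o\in\Lp1\cap\Lp\infty$.

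Let $\rho_h(t)=S_t(\rho_o+hr_o)$ and $r_h=(\rho_h-\rho)/h$. Then
\begin{equation}\label{eq:rh}
\pt_tr_h+\dv\frac{f(\rho_h)-f(\rho)}h=0,
\end{equation}
and the flux is bounded in $\Lp\infty([0,T];\Lp1)$. So the functions $t\mapsto\int\psi\,r_h(t)$, for $\psi\in\Ck1_c$, are Lipschitz uniformly in $h$. The measures $|r_h(t)|$ are tight, by~\eqref{eq:weight}. Therefore $r_h(t)$ converges narrowly for \emph{every} $t$. The limit, still denoted by $r(t)=\Sigma_tr_o$, is narrowly continuous, and $\Sigma_t$ is linear and preserves positivity and mass.

To pass to the limit in~\eqref{eq:rh}, use~\eqref{eq:kin} with $\phi=f'(v)\cdot\nabla\psi(t,x)$, cut off for large $v$, and dominated convergence in $t$. This gives point~2. Similarly, the derivative of $J$ exists and equals
\begin{equation}\label{eq:dJ}
\int_0^T\!\!\int\av{\pt_\rho g}\dd r(t)\dd t+\int\av{\pt_\rho G}\dd r(T).
\end{equation}

It remains to construct $P_x$ independently of $r_o$. Fix a bounded probability density $\omega>0$. Partition $\R^N$ into cubes $Q$ with centers $x_Q$ and consider $\sum_Q\delta_{x_Q}\otimes\Sigma_t(\omega\one_Q)$. As the mesh vanishes, these probability measures are tight and converge to the measure $\pi_t$ on $\R^{2N}$ characterized by
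\[
\int\psi(x)\phi(y)\dd\pi_t(x,y)=\int\phi\dd\Sigma_t(\psi\omega)\qquad\text{for all bounded continuous }\psi,\phi .
\]
The identity extends to bounded Borel $\phi$. The curve $\pi_t$ is narrowly continuous, and $\pi_0$ is concentrated on the diagonal. By point~2, $\pt_t\pi+\dv_y\bigl(\av{f'}(t,y)\,\pi\bigr)=0$. The superposition principle gives a measure on pairs $(x,\gamma)$ satisfying~\eqref{eq:ode}, which we disintegrate as $P_x(\mathrm d\gamma)\,\omega(x)\dd x$. Then~\eqref{eq:rep} holds for $r_o=\psi\omega$, and by density for all $r_o$. Inserting it in~\eqref{eq:dJ} gives~\eqref{eq:p}.
\end{proof}

\subsection{Perturbations of a Regular Shock}\label{sub:shock}

Here \textbf{(F2)} holds and $z_o=(t_o,x_o)\in\Gamma$ is fixed. All solutions are bounded by a fixed constant $M>\norm{\rho_o}_{\Lp\infty}$. The constants $c,C>0$ may depend on $z_o$ and $M$.

\step{The local geometry.}
Define $\Delta(z,v)\in\R^N$ by
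\[
f(v)-f(\rho_-)-(v-\rho_-)\,b=(v-\rho_-)(\rho_+-v)\,\Delta(z,v),
\]
where $\rho_\pm$ and $b$ are evaluated at $z$. Being minus a second divided difference of $f$, $\Delta$ is continuous. Note that
\begin{equation}\label{eq:a}
a(v,\rho_-)=b+(\rho_+-v)\,\Delta,\qquad a(v,\rho_+)=b-(v-\rho_-)\,\Delta .
\end{equation}
Following~\cite{Se}, let $K$ be the closed convex cone generated by the vectors $\Delta(z_o,v)$ with $v\in[\rho_-(z_o),\rho_+(z_o)]$. It has non empty interior by \textbf{(F2)}. By~\eqref{eq:ole} and continuity, $n_x\cdot\xi\geq c|\xi|$ for all $\xi\in K$, at a.e.~point of $\Gamma$ near $z_o$. Hence, in suitable linear coordinates $x=(x_1,x')$,
\[
K=K_0,\qquad\text{where}\quad K_\theta=\{x:\ x_1\geq(1+\theta)\,\kappa(x')\}\quad\text{for }\theta>-1 .
\]
Here $\kappa$ is convex, positively homogeneous and positive away from $0$. (If $N=1$, then $x'$ is absent and $K_\theta=\R_+$.) We have $K_\theta\setminus\{0\}\subset\operatorname{int}K_{\theta'}$ whenever $\theta'<\theta$.

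For a small $\theta_o>0$ we still have $n_x\cdot\xi\geq0$ on $K_{-\theta_o}$. Also, $n_t+b\cdot n_x=0$ by the Rankine--Hugoniot condition. So, near $z_o$, the side of $\rho_+$ is $\{d>0\}$, where
\begin{equation}\label{eq:s}
d(t,x)=x_1-s(t,x'),\qquad s\text{ is Lipschitz},\qquad s(t,x')-s(t,y')\leq(1-\theta_o)\,\kappa(x'-y').
\end{equation}
It follows that there is $R\geq 2$ such that
\begin{equation}\label{eq:R}
|\xi|\leq\frac R2\bigl(d(t,x+\xi)-d(t,x)\bigr)\qquad\text{for }\xi\in K .
\end{equation}
Moreover, for a.e.~$z$ near $z_o$ and for $v$ near $[\rho_-(z_o),\rho_+(z_o)]$,
\begin{equation}\label{eq:d}
|\pt_td+b\cdot\nabla d|\leq C|d|,\qquad c\leq\Delta(z,v)\cdot\nabla d\leq C .
\end{equation}
By~\eqref{eq:a} and~\eqref{eq:d}, near $z_o$,
\begin{equation}\label{eq:attr}
|d|\ \text{ is strictly decreasing along the classical characteristics on both sides of }\Gamma.
\end{equation}

We may assume that $\rho_-$ and $\rho_+$ are both Lipschitz \emph{solutions} in a whole neighborhood of $z_o$. Indeed, extend them in a Lipschitz way at a time slightly before $t_o$, or at time $0$ if $t_o=0$, and solve~\eqref{eq:CL} by characteristics. By~\eqref{eq:attr}, backward characteristics do not meet $\Gamma$, so the new functions agree with $\rho$ on the respective sides.

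Let $\chi$ be an indicator function of class $\mathbf{BV}_{\rm loc}$ with $\pt_t\chi+b\cdot\nabla\chi=0$, and let $\tilde w=\rho_-+(\rho_+-\rho_-)\chi$. By the product rule and~\eqref{eq:a}, $\tilde w$ is a weak solution and, for all $k\in\R$,
\begin{equation}\label{eq:two}
\pt_t(\tilde w-k)^++\dv\bigl(a(\tilde w,k)(\tilde w-k)^+\bigr)=-(\rho_+-k)^+(k-\rho_-)^+\,\Delta(z,k)\cdot\nabla\chi .
\end{equation}
If the states $\rho_\pm$ are constant, this holds for any measurable $\chi$ solving the same equation.

From now on $t_o>0$. We fix a neighborhood $\mathcal V$ of $z_o$, relatively compact in one where all the above holds. We take it so small that the constant $k_o=(\rho_-(z_o)+\rho_+(z_o))/2$ satisfies $\rho_-+c\leq k_o\leq\rho_+-c$ in $\mathcal V$. For a solution $w$, the quantity
\[
m[w]=|w-\rho_-|\,|w-\rho_+|
\]
measures how far $w$ is from taking only the two values $\rho_\pm$.

\begin{lemma}\label{lem:mix}
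Let $w_n$ be Kru\v zkov solutions with $\sup_t\norm{w_n(t)-\rho(t)}_{\Lp1}=O(h_n)$, where $h_n\to0^+$. Then
\[
\lim_{\delta\to0}\ \limsup_{n\to\infty}\frac1{h_n}\int_{\mathcal V\cap\{|d|<\delta\}}m[w_n]\dd z=0 .
\]
\end{lemma}

\begin{proof}
Take a cut off function $\zeta\geq0$ equal to $1$ on $\mathcal V$. Add the two inequalities~\eqref{eq:kato} for $w_n$ and $\rho$, and test with $\zeta\min\{|d|,\delta\}$:
\[
-\int_{\{|d|<\delta\}}\zeta\,|w_n-\rho|\,\bigl(\pt_t|d|+a(w_n,\rho)\cdot\nabla|d|\bigr)\dd z\leq\delta\,O(h_n).
\]
By~\eqref{eq:env}, $\rho_--o(1)\leq w_n\leq\rho_++o(1)$ uniformly on $\spt\zeta$. Where $-\delta<d<0$ we have $\rho=\rho_-$, and~\eqref{eq:a}, \eqref{eq:d} give
\[
-\bigl(\pt_t|d|+a(w_n,\rho)\cdot\nabla|d|\bigr)\geq c\,|w_n-\rho_+|-C\delta-o(1).
\]
Where $0<d<\delta$ the same holds with $\rho_-$ and $\rho_+$ exchanged. Thus the integral in the statement is at most $(\delta+o(1))\,O(h_n)$.
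\end{proof}

This estimate is integrated in time, so it does not yet control the terminal cost. To reach the time $T$, we show that a solution with small $m$ is close to an exact solution with a single displaced shock. The $\Lp1$ contraction then propagates this information.

Given $w$ and $\epsilon>0$, call a point $z\notin\Gamma$ near $z_o$ \emph{good} if
\[
\int_{Q(z)}m[w]\leq\epsilon\,|d(z)|^{N+1},\qquad Q(z)=\bigl\{z'\in B(z,2R|d(z)|):\ |d(z')|\geq\epsilon|d(z)|\bigr\},
\]
and \emph{bad} otherwise.

\begin{lemma}\label{lem:order}
For each $\theta>0$ there is $\epsilon>0$ with the following property. Let $w$ be a Kru\v zkov solution and $z=(t,x)$ a good point with $|z-z_o|<\epsilon$. Then there are no points $y,\tilde y$ in the closed ball of center $x$ and radius $R|d(z)|$ such that
\[
\tilde y-y\in K_\theta,\qquad|\tilde y-y|\geq\theta|d(z)|,\qquad\overline w(t,y)\geq k_o\geq\underline w(t,\tilde y).
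\]
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $w_j,z_j,y_j,\tilde y_j$ with $\epsilon=1/j$. The functions $W_j(\zeta)=w_j(z_j+|d(z_j)|\zeta)$ are Kru\v zkov solutions in $B(0,2R)$. Up to a subsequence, they converge in $\Lp1_{\rm loc}$ to a Kru\v zkov solution $W$. The rescaled sets $Q(z_j)$ fill this ball up to a set of measure $O(1/j)$. Hence $W$ takes only the values $\rho_\pm(z_o)$.

Let $\chi$ be the indicator function of $\{W=\rho_+(z_o)\}$. The equation gives $\pt_t\chi+b(z_o)\cdot\nabla\chi=0$, and~\eqref{eq:two} gives $\xi\cdot\nabla\chi\geq0$ for $\xi\in K$. Thus $\chi$ is non decreasing in the directions of the cone $\mathcal K=\R\,(1,b(z_o))+\{0\}\times K$.

Up to a subsequence, the rescaled points converge to $\zeta,\tilde\zeta$, of norm at most $R$, with $\tilde\zeta-\zeta\in\{0\}\times(K_\theta\setminus\{0\})\subset\operatorname{int}\mathcal K$. By~\eqref{eq:env}, $\overline W(\zeta)\geq k_o\geq\underline W(\tilde\zeta)$. So $\chi=1$ on a set of positive measure in each neighborhood of $\zeta$, and $\chi=0$ on such a set in each neighborhood of $\tilde\zeta$. This contradicts the monotonicity.
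\end{proof}

\begin{lemma}\label{lem:shift}
Let $t_o=T$. For each small $\theta>0$ there are a ball $B$ centered at $x_o$ and constants $\tau_o,C_\theta>0$ with the following property. Let $\delta>0$ be small, $w$ a Kru\v zkov solution, $\tau\leq\tau_o$ and $t\in[T-\tau,T]$. Then there is a function $\tilde w$ on $B$, with $\tilde w(x)\in\{\rho_-(T,x),\rho_+(T,x)\}$, such that for all continuous $\alpha\geq0$ supported in $B$
\begin{align*}
\int\alpha\,\bigl(w(T)-\tilde w\bigr)^\pm\dd x\leq{}&\int_{\{|d(t,\cdot)|\geq\delta\}}\alpha^{[\Lambda\tau]}\,(w-\rho)^\pm(t)\dd x\\
&+C\theta\int\alpha^{[\Lambda\tau+2\delta]}\,|w-\rho|(t)\dd x+\norm\alpha_{\Lp\infty}\,\mathcal E(t).
\end{align*}
Here $C$ does not depend on $\theta$, and the error $\mathcal E\geq0$ satisfies
\[
\int_{T-\tau_o}^T\mathcal E(t)\dd t\leq C_\theta\int_{\mathcal V\cap\{|d|<C\delta\}}m[w]\dd z .
\]
\end{lemma}

\begin{proof}
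Take $\epsilon$ from Lemma~\ref{lem:order}. Choose $B$ and $\tau_o$ so that the closure of $[T-\tau_o,T]\times4B$ lies in $\mathcal V\cap B(z_o,\epsilon)$, and so that in this set $\Delta(z,v)\in K_{-\theta}$ for $v\in[\rho_-(z),\rho_+(z)]$. Let $\Lambda\tau_o$ and $R\delta$ be smaller than the radius of $B$. We further reduce $\tau_o$ in Step~3. In Steps~1 and~2 the time $t$ is fixed and omitted, and $s(t,\cdot)$ is extended to $\R^{N-1}$ preserving the inequality in~\eqref{eq:s}.

\step{1.} \emph{A displaced front.} Set
\begin{align*}
H_+&=\{y\in2B\text{ good}:\ -\delta<d(y)<0,\ \overline w(y)\geq k_o\},\\
H_-&=\{y\in2B\text{ good}:\ 0<d(y)<\delta,\ \underline w(y)\leq k_o\}.
\end{align*}
Move each of these points slightly towards the shock, to $\hat y=y-\theta\,d(y)\,e_1$, and let $A_\pm=\bigcup_{y\in H_\pm}(\hat y\pm K_\theta)$.

Let $y\in H_+$ and $x\in\hat y+K_\theta$, with $d(x)\leq0$. Then $x-y\in K_\theta$ and, by~\eqref{eq:R}, $\theta|d(y)|\leq|x-y|\leq R|d(y)|$. Lemma~\ref{lem:order} gives $\underline w(x)>k_o$. The argument for $H_-$ is symmetric, so
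\begin{equation}\label{eq:hl}
w>k_o\ \text{ a.e.~on }A_+\cap\{d\leq0\},\qquad w<k_o\ \text{ a.e.~on }A_-\cap\{d\geq0\},
\end{equation}
and both sets lie in $3B$.

Next, $A_+\cap A_-=\emptyset$. Otherwise there are $y\in H_+$ and $\tilde y\in H_-$ with $\tilde y-y\in\theta(|d(y)|+|d(\tilde y)|)\,e_1+K_\theta$. By~\eqref{eq:R}, $|\tilde y-y|\leq R\max\{|d(y)|,|d(\tilde y)|\}$. This contradicts Lemma~\ref{lem:order}, applied at whichever of $y,\tilde y$ has the larger $|d|$.

The set $A=(\{d>0\}\cup A_+)\setminus A_-$ contains $A_+$. It satisfies $A+K_\theta\subseteq A$ and $\{d\geq\delta\}\subseteq A\subseteq\{d>-\delta\}$. Up to its boundary, it is therefore a set $\{x_1>\hat s(x')\}$, with
\[
|\hat s-s|\leq\delta,\qquad\hat s(x')-\hat s(y')\leq(1+\theta)\,\kappa(x'-y').
\]
To make this front strictly admissible, we replace it by $\tilde s=\hat s+(3\theta/\theta_o)(s-\hat s)$. For $\theta<\theta_o/3$, \eqref{eq:s} gives
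\begin{equation}\label{eq:ts}
\tilde s(x')-\tilde s(y')\leq(1-2\theta)\,\kappa(x'-y').
\end{equation}
Define $\tilde w(t,\cdot)$ as $\rho_+$ on $\{x_1>\tilde s\}$ and as $\rho_-$ elsewhere. It equals $\rho(t)$ where $|d|\geq\delta$.

\step{2.} \emph{The distance at time $t$.}
Between the graphs of $s$ and $\hat s$, \eqref{eq:hl} gives $|w-\rho|\geq c$. Hence
\begin{equation}\label{eq:col}
c\,|\hat s-s|(x')\leq\int_{\{|d|<\delta\}}|w-\rho|(x_1,x')\dd x_1 .
\end{equation}
Consider the set $Z$ of the good points in $2B\cap\{|d|<\delta\}$ at which $w$ and $\tilde w$ are not strictly on the same side of $k_o$. Let $x\in Z$ be a point that is not between the graphs of $\hat s$ and $\tilde s$. By~\eqref{eq:hl}, up to a null set, $x$ is not between those of $s$ and $\hat s$ either. Say that $x$ lies below all three graphs; the other case is symmetric. Then $w(x)\geq k_o$, so that $x\in H_+$ and $\hat x\in A$. This means $0\leq\hat s-x_1\leq\theta\,(s-x_1)$, and thus $\hat s-x_1\leq\theta\,|s-\hat s|/(1-\theta)$.

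Therefore $Z$ meets a.e.~line parallel to $e_1$ in a set of length at most $C\theta\,|\hat s-s|$. At the other good points of the strip we have $|w-\tilde w|\leq C\,m[w]$. Using~\eqref{eq:col}, for each continuous $\beta\geq0$ supported in $2B$ we obtain
\begin{equation}\label{eq:att}
\int_{\{|d|<\delta\}}\beta\,|w-\tilde w|(t)\dd x\leq C\theta\int\beta^{[2\delta]}\,|w-\rho|(t)\dd x+\norm\beta_{\Lp\infty}\mathcal E(t),
\end{equation}
where $\mathcal E(t)=C\int_{2B\cap\{|d|<\delta\}}\bigl(m[w]+\one_{\rm bad}\bigr)(t,x)\dd x$.

\step{3.} \emph{Evolution up to time $T$.}
Extend $b$ to a globally Lipschitz vector field, and transport the set $\{x_1>\tilde s\}$ by its flow from time $t$ to time $T$. By~\eqref{eq:ts}, the initial set is stable under translations in $K_{-2\theta}$. The inverse flow differs from the identity by a map with Lipschitz constant at most $C\tau_o$. So, for $\tau_o$ small in terms of $\theta$, the transported set is stable under translations in $K_{-\theta}$. Its indicator function $\chi$ solves $\pt_t\chi+b\cdot\nabla\chi=0$ and satisfies $\xi\cdot\nabla\chi\geq0$ for $\xi\in K_{-\theta}$; in particular it is $\mathbf{BV}_{\rm loc}$.

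By~\eqref{eq:two}, $\tilde w=\rho_-+(\rho_+-\rho_-)\chi$ is a Kru\v zkov solution in $[t,T]\times4B$. Its value at time $T$ is the function in the statement. The inequality follows from~\eqref{eq:weight} and from~\eqref{eq:att} with $\beta=\alpha^{[\Lambda\tau]}$.

\step{4.} \emph{The bad points.}
By definition, $\one_{\rm bad}(z)\leq\epsilon^{-1}|d(z)|^{-N-1}\int_{Q(z)}m[w]$. If $z'\in Q(z)$, then
\[
|d(z')|/C\leq|d(z)|\leq|d(z')|/\epsilon,\qquad|z-z'|\leq2R\,|d(z')|/\epsilon .
\]
Hence $\int\one_{Q(z)}(z')\,|d(z)|^{-N-1}\dd z\leq C_\theta$ for each $z'$. Fubini's theorem gives the bound on $\int\mathcal E$, since $Q(z)\subset\mathcal V\cap\{|d|<C\delta\}$ for the points $z$ involved and for small $\delta$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:every} and~\ref{thm:reg}}

\begin{proof}[Proof of Theorem~\ref{thm:every}]
The triples $(\gamma,\nu_t\dd t,\nu_T)$ satisfying Definition~\ref{def:char} form a Borel subset of a Polish space, on which $I$ is bounded and continuous. The sets $\{p_+>k\}$ and $\{p_-<k\}$ are projections of Borel sets, hence universally measurable. Replacing $J$ by $-J$, it suffices to prove the upper bound in~\eqref{eq:sand}. Let $h_n\to0^+$ be a sequence along which the quotient tends to $L$.

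\step{1.} \emph{Limit measures.}
Let $w_n$ and $w_n'$ be the solutions with data $\rho_{o,h_n}$ and $\min\{\rho_o,\rho_{o,h_n}\}$, so that $w_n'\leq\min\{w_n,\rho\}$. Define non negative measures in the variables $(x,v)$ by
\[
\mu_{n,+}(t)=h_n^{-1}\one_{\{w_n'<v<w_n\}}\dd x\dd v,\qquad\mu_{n,-}(t)=h_n^{-1}\one_{\{w_n'<v<\rho\}}\dd x\dd v,
\]
and let $r_{n,\pm}(t)$ be their marginals in $x$. Then
\[
r_{n,\pm}(0)\to r_{o,\pm},\qquad(w_n-\rho)^\pm\leq h_n\,r_{n,\pm},\qquad\pt_tr_{n,\pm}+\dv\int f'(v)\,\mu_{n,\pm}(\cdot,\mathrm dv)=0 .
\]
These measures have bounded mass, and are tight by~\eqref{eq:weight}. The equation gives equicontinuity in time. Along a subsequence, $r_{n,\pm}(t)\to r_\pm(t)$ narrowly for every $t$, with $r_\pm$ narrowly continuous. We may also assume that, narrowly,
\[
\mu_{n,\pm}(t)\dd t\to\mu_\pm=\nu^\pm_{t,x}(\mathrm dv)\,r_\pm(t)(\mathrm dx)\dd t,\qquad\mu_{n,\pm}(T)\to\mu^T_\pm,
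\]
where the $\nu^\pm_{t,x}$ are probability measures. With $\mu^T=\mu^T_+-\mu^T_-$,
\begin{equation}\label{eq:L}
L=\int\pt_\rho g\dd(\mu_+-\mu_-)+\int\pt_\rho G\dd\mu^T .
\end{equation}
By~\eqref{eq:env}, $\mu_\pm$ and $\mu^T_\pm$ are concentrated on $\{\underline\rho\leq v\leq\overline\rho\}$.

\step{2.} \emph{The laws $\nu^\pm$ are uniform on $\Gamma$.}
Fix $z_o\in\Gamma$ with $0<t_o<T$, and $\phi\in\Ck0_c(\mathcal V\times\R)$. Let $\phi_{\rm av}(z)$ be the mean of $\phi(z,\cdot)$ on $[\rho_-(z),\rho_+(z)]$. Since $\rho\in\{\rho_-,\rho_+\}$, for $w=w_n$ and for $w=w_n'$ we have
\[
\left|\int_\rho^w(\phi-\phi_{\rm av})\dd v\right|\leq C\min\{|w-\rho_-|,|w-\rho_+|\}\leq C\,m[w].
\]
Multiply by $(1-|d|/\delta)^+/h_n$ and integrate. Let $n\to\infty$ and then $\delta\to0$. Lemma~\ref{lem:mix} gives $\int_{\Gamma\times\R}(\phi-\phi_{\rm av})\dd\mu_\pm=0$. Thus $\nu^\pm_{t,x}$ is uniform on $[\rho_-,\rho_+]$ for $r_\pm(t)\dd t$-a.e.~$(t,x)\in\Gamma$.

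\step{3.} \emph{Superposition.}
The measures $r_\pm$ solve the continuity equation with velocity $\int f'\dd\nu^\pm_{t,x}$. Let $P_\pm$ be the corresponding measures on curves. By Fubini's theorem, for $P_\pm$-a.e.~$\gamma$ the family $\nu_t=\nu^\pm_{t,\gamma(t)}$ satisfies all the conditions of Definition~\ref{def:char} that concern $t<T$. An admissible $\nu_T$ can always be added, so these curves are characteristics.

Adding to $\rho_o$ the indicator function of a ball of volume $h$ centered at $x$, we get $r_{o,+}=\delta_x$. Hence a characteristic starts from every $x$. Moreover, under the last assumption of the theorem, $r_\pm(t)=X(t;\cdot)_\#r_{o,\pm}$ for every choice of the subsequence. This proves~\eqref{eq:push}.

\step{4.} \emph{The terminal cost.}
Let $\phi=\pt_\rho G$. Denote by $\phi_{\max}(x)$, $\phi_{\min}(x)$ and $\phi_{\rm av}(x)$ the maximum, the minimum and the mean of $\phi(x,\cdot)$ on $[\underline\rho(T,x),\overline\rho(T,x)]$. Let $\mathcal S$ be the set of the curves that end on a shock. Let $\lambda_\pm$ be the image under $\gamma\mapsto\gamma(T)$ of the restriction of $P_\pm$ to the complement of $\mathcal S$. We claim that, as measures on $\Gamma_T$,
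\begin{equation}\label{eq:term}
\int_\R(\phi-\phi_{\rm av})\,\mu^T(\cdot,\mathrm dv)\leq(\phi_{\max}-\phi_{\rm av})\,\lambda_++(\phi_{\rm av}-\phi_{\min})\,\lambda_-\,.
\end{equation}

Fix $x_o\in\Gamma_T$ and $\theta$, and take $B$ from Lemma~\ref{lem:shift}. For the proof of the claim, redefine $\phi_{\max},\phi_{\min},\phi_{\rm av}$ on $B$ using the interval $[\rho_-(T,x),\rho_+(T,x)]$. This makes them continuous and does not change them on $\Gamma_T$. For $0\leq\psi\in\Ck0_c(B)$, put $\alpha_+=\psi(\phi_{\max}-\phi_{\rm av})$ and $\alpha_-=\psi(\phi_{\rm av}-\phi_{\min})$.

Let $\tilde w$ be given by Lemma~\ref{lem:shift} for $w=w_n$ and $t\in[T-\tau,T]$. Both $\tilde w$ and $\rho(T)$ take only the values $\rho_\pm$, so the integral of $\phi-\phi_{\rm av}$ between them vanishes. Therefore
\[
\int\psi\int_{\rho(T)}^{w_n(T)}(\phi-\phi_{\rm av})\dd v\dd x=\int\psi\int_{\tilde w}^{w_n(T)}(\phi-\phi_{\rm av})\dd v\dd x\leq\sum_\pm\int\alpha_\pm\bigl(w_n(T)-\tilde w\bigr)^\pm\dd x+o(h_n).
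\]
The term $o(h_n)$ is independent of $t$. It accounts for the values of $v$ outside $[\rho_-,\rho_+]$: these are uniformly close to that interval by~\eqref{eq:env}, and they fill a set of length at most $|w_n-\rho|(T)$.

Apply Lemma~\ref{lem:shift}, divide by $h_n$ and average over $t\in[T-\tau,T]$. Let $n\to\infty$, recalling that $\{|d|\geq\delta\}$ is closed, and then $\delta\to0$. The term with $\mathcal E$ disappears by Lemma~\ref{lem:mix}, and we get
\begin{align*}
\int\psi\,(\phi-\phi_{\rm av})\dd\mu^T\leq{}&\sum_\pm\int\frac1\tau\int_{T-\tau}^T\alpha_\pm^{[\Lambda\tau]}\bigl(\gamma(t)\bigr)\,\one_{\{\gamma(t)\notin\Gamma_t\}}\dd t\dd P_\pm(\gamma)\\
&+\frac{C\theta}\tau\int_{T-\tau}^T\int\psi^{[\Lambda\tau]}\dd(r_++r_-)(t)\dd t .
\end{align*}
Let $\tau\to0$. If $\gamma\in\mathcal S$, the inner average in the first line is eventually zero. Otherwise its upper limit is at most $\alpha_\pm(\gamma(T))$. Hence
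\[
\int\psi\,(\phi-\phi_{\rm av})\dd\mu^T\leq\sum_\pm\int\alpha_\pm\dd\lambda_\pm+C\theta\int\psi\dd(r_++r_-)(T).
\]
So, given $\epsilon>0$, each point of $\Gamma_T$ has a neighborhood in which~\eqref{eq:term} holds up to the error $\epsilon\,(r_++r_-)(T)$. The same is then true on all of $\Gamma_T$. Letting $\epsilon\to0$ proves the claim.

\step{5.} \emph{Conclusion.}
Outside $\Gamma_T$ we simply use $\phi\leq\phi_{\max}$ $\mu^T_+$-a.e.~and $\phi\geq\phi_{\min}$ $\mu^T_-$-a.e. Together with~\eqref{eq:term}, this gives
\[
\int\phi\dd\mu^T\leq\int\bigl(\one_{\mathcal S}\,\phi_{\rm av}+(1-\one_{\mathcal S})\,\phi_{\max}\bigr)\dd P_+-\int\bigl(\one_{\mathcal S}\,\phi_{\rm av}+(1-\one_{\mathcal S})\,\phi_{\min}\bigr)\dd P_-\,,
\]
where the functions are evaluated at $\gamma(T)$. Each integrand has the form $\int\phi(\gamma(T),v)\dd\nu_T$, with $\nu_T$ allowed by Definition~\ref{def:char}. By~\eqref{eq:L} and Step~3,
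\[
L\leq\int p_+\bigl(\gamma(0)\bigr)\dd P_+-\int p_-\bigl(\gamma(0)\bigr)\dd P_-\,,
\]
which is the upper bound in~\eqref{eq:sand}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
We first check that the curve of a characteristic is unique for a short time after it meets a forward regular point $z$. If $\rho$ is Lipschitz near $z$, the curve solves the Lipschitz equation $\dot\gamma=f'(\rho(t,\gamma))$. If $z\in\Gamma$, it cannot leave $\Gamma$ by~\eqref{eq:attr}, so it solves the Lipschitz equation $\dot\gamma=b(t,\gamma)$. In general, the semicontinuity of $\underline\rho$ and $\overline\rho$ keeps it in the open cone~\eqref{eq:cone} for a short time. There it is a characteristic of a solution for which $z$ is regular, and the previous cases apply.

By continuation, $X(\cdot\,;x)$ is the only characteristic curve from $x$, and~\eqref{eq:push} holds. The argument also shows that each time $t<T$ is followed by an open interval in which the curve meets only regular points. So the curve meets non regular points at countably many times at most.

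At regular points, and wherever $\underline\rho=\overline\rho$, the approximate limits of $\rho(t)$ equal $\underline\rho$ and $\overline\rho$. Hence $\nu_t$ is the measure that defines the mean~\eqref{eq:av}, for a.e.~$t$ and for $t=T$. Thus $p_-(x)=p_+(x)$, and~\eqref{eq:sand} gives the formula for the derivative. Furthermore, $X(\cdot\,;x)$ solves~\eqref{eq:ode}, so $X(t;\cdot)_\#r_o$ solves~\eqref{eq:lin}.

Finally, every solution to~\eqref{eq:ode} is a characteristic, with $\nu_t$ uniform between the approximate limits. Uniqueness among non negative solutions to~\eqref{eq:lin} then follows from the superposition principle.
\end{proof}

\subsection{Proofs of the Optimality Conditions}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
The set $\mathcal P=\{p\in\Lp\infty:p_-\leq p\leq p_+\text{ a.e.}\}$ is non empty, convex and weakly$*$ compact. Call $\Phi(\sigma,p)$ the left hand side of~\eqref{eq:VI}. For $\sigma\in\mathcal A$, let $\rho_{o,h}=\rho_o+h(\sigma-\rho_o)$. By optimality and by the convexity of $\mathcal R$,
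\[
\frac{J(\rho_{o,h})-J(\rho_o)}h+\mathcal R(\sigma)-\mathcal R(\rho_o)\geq0 .
\]
The upper bound in~\eqref{eq:sand} then says that $\max_{p\in\mathcal P}\Phi(\sigma,p)\geq0$. The function $\Phi$ is convex in $\sigma$, and affine and weakly$*$ continuous in $p$. By the minimax theorem~\cite{F}, $\max_p\inf_\sigma\Phi=\inf_\sigma\max_p\Phi\geq0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:noise}]
Apply Theorem~\ref{thm:ae} with $\rho_*=\rho_o$. The difference quotients of $J$ at $\rho_o+u$ converge for $\mathcal G$-a.e.~$u$. By the $\Lp1$ contraction they are bounded by a polynomial in $\norm u_E$, and so is the $\Lp\infty$ norm of the adjoint state~\eqref{eq:p}. Gaussian measures have finite moments~\cite{Bo}, so we may differentiate under the integral sign. Inequality~\eqref{eq:VI} follows by differentiating along $\rho_o+h(\sigma-\rho_o)$.
\end{proof}

\subsection{Proofs Related to Sections~\ref{sec:design} and~\ref{sec:ped}}

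\begin{proof}[Proof of Theorem~\ref{thm:design}]
Characteristics from $\Omega$ have speed at most $\Lambda_o$, so they meet only regular points. They are straight lines until they reach $\Gamma$, and by~\eqref{eq:attr} they stay in $\Gamma$ afterwards. The assumption of Theorem~\ref{thm:reg} can fail only for those that first reach $\Gamma$ at time $T$. Their starting points are not in $\Gamma_0$. They lie in the image of the Lebesgue null set $\Gamma_T$ under the locally Lipschitz maps $y\mapsto y-Tf'(\rho_\pm(T,y))$, so they form a Lebesgue null set. Theorem~\ref{thm:reg} applies, with $\pt_\rho G=\psi\,(\rho-\rho_d)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:triple}]
The function $\tau+\xi\cdot f'(v)$ is a polynomial of degree at most $2$, whose coefficient vector has norm bounded away from zero. So \textbf{(F2)} holds with $\beta=1/2$. In the notation of Paragraph~\ref{sub:shock}, $\Delta=(\rho_-+v+\rho_+,-1)$. The three rays of discontinuity have the following data, with $n_x$ not normalized:
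\[
\begin{array}{c|c|c|c|c}
\text{direction}&(\rho_-,\rho_+)&n_x&b&n_x\cdot\Delta\\\hline
(3,2)&(-2,0)&(-2,3)&(-3,-2)&1-2v\\
(1,0)&(-2,2)&(0,-1)&(-3,0)&1\\
(3,-2)&(0,2)&(2,3)&(-3,2)&1+2v
\end{array}
\]
In each case $n_x\cdot b=0$ and $n_x\cdot\Delta\geq1$ on $[\rho_-,\rho_+]$. The rays are thus stationary regular shocks. The line $x=0$ has codimension two and produces no entropy, so $\rho_o$ is a Kru\v zkov solution.

We have $f'(0)=(1,0)$ and $f'(\pm2)=(-11,\pm4)$. In the closed sector $\{3|x_2|\leq2x_1\}$ minus the origin, $x_1$ decreases along characteristics at rate at least $3$, and they cannot cross its boundary rays. From a point $x$ outside the sector, the origin is reached at time $2|x_2|-x_1$. So from any $x\neq0$ the characteristic curve is unique until it reaches the origin, which happens within time $3|x|$.

It cannot leave the origin. Indeed, suppose that $\gamma(t_1)=0$ and $\gamma\neq0$ on $]t_1,t_2]$. Then $t_2\leq t+3|\gamma(t)|$ for all $t\in\,]t_1,t_2]$, which is false for $t$ near $t_1$. Hence~\eqref{eq:push} applies to $\pm r_o$, with $X(t;x)=0$ for $|x|\leq1$ and $t\geq3$.
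\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ped}]
Lemma~\ref{lem:gauss} applies to $u\mapsto\rho_u$. Fix $u\notin\mathcal N$, and set $\rho_h=\rho_{u+he}$ and $r_h=(\rho_h-\rho)/h$. Then
\[
\pt_tr_h+\dv\left(\frac{q(\rho_h)-q(\rho)}h\,V(\rho)+q(\rho_h)\,\frac{V(\rho_h)-V(\rho)}h\right)=0 .
\]
The flux is bounded in $\Lp\infty([0,T];\Lp1)$. So the weak$*$ convergence of $r_h(t)$, known for a.e.~$t$, holds for all $t$. The first term of the flux converges to $\av{q'}V(\rho)\,r$ by~\eqref{eq:kin}, since $V(\rho(t))$ is continuous. In the second term, $q(\rho_h)\to q(\rho)$ in $\Lp1$, while the quotient is bounded and converges pointwise to $D\mathcal I(\rho*\nabla\eta)(r*\nabla\eta)$. This gives the linearized equation. The derivative of the cost follows from~\eqref{eq:kin}, as in~\eqref{eq:dJ}.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AGS} L.~Ambrosio, N.~Gigli, and G.~Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. Birkh\"auser, second edition, 2008.

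\bibitem{BP} C.~Bardos and O.~Pironneau. A formalism for the differentiation of conservation laws. \emph{C. R. Math. Acad. Sci. Paris}, 335:839--845, 2002.

\bibitem{Bo} V.~I. Bogachev. \emph{Gaussian Measures}. American Mathematical Society, 1998.

\bibitem{BJ} F.~Bouchut and F.~James. Differentiability with respect to initial data for a scalar conservation law. In \emph{Hyperbolic Problems: Theory, Numerics, Applications}, pages 113--118. Birkh\"auser, 1999.

\bibitem{BG} A.~Bressan and G.~Guerra. Shift-differentiability of the flow generated by a conservation law. \emph{Discrete Contin. Dynam. Systems}, 3:35--58, 1997.

\bibitem{BM} A.~Bressan and A.~Marson. A variational calculus for discontinuous solutions of systems of conservation laws. \emph{Comm. Partial Differential Equations}, 20:1491--1552, 1995.

\bibitem{CGL} R.~M. Colombo, M.~Garavello, and M.~L\'ecureux-Mercier. A class of nonlocal models for pedestrian traffic. \emph{Math. Models Methods Appl. Sci.}, 22:1150023, 2012. arXiv:1104.2985.

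\bibitem{CHM} R.~M. Colombo, M.~Herty, and M.~Mercier. Control of the continuity equation with a non local flow. \emph{ESAIM Control Optim. Calc. Var.}, 17:353--379, 2011. arXiv:0902.2623.

\bibitem{D} C.~M. Dafermos. Generalized characteristics and the structure of solutions of hyperbolic conservation laws. \emph{Indiana Univ. Math. J.}, 26:1097--1119, 1977.

\bibitem{DHKM} O.~Dre{\ss}en, M.~Herty, A.~Kolb, and S.~M\"uller. Sensitivity calculus and its numerical implementation for multi-D hyperbolic balance laws. arXiv:2609.20770, 2026.

\bibitem{F} K.~Fan. Minimax theorems. \emph{Proc. Nat. Acad. Sci. U.S.A.}, 39:42--47, 1953.

\bibitem{K} S.~N. Kru\v zkov. First order quasilinear equations with several independent variables. \emph{Mat. Sb.}, 81(123):228--255, 1970.

\bibitem{LZ} R.~Lecaros and E.~Zuazua. Control of 2D scalar conservation laws in the presence of shocks. \emph{Math. Comp.}, 85:1183--1224, 2016.

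\bibitem{LPT} P.-L. Lions, B.~Perthame, and E.~Tadmor. A kinetic formulation of multidimensional scalar conservation laws and related equations. \emph{J. Amer. Math. Soc.}, 7:169--191, 1994.

\bibitem{P} R.~R. Phelps. Gaussian null sets and differentiability of Lipschitz map on Banach spaces. \emph{Pacific J. Math.}, 77:523--531, 1978.

\bibitem{Se} D.~Serre. Asymptotic stability of scalar multi-D inviscid shock waves. arXiv:2103.09615, 2021.

\bibitem{Si} L.~Silvestre. Oscillation properties of scalar conservation laws. \emph{Comm. Pure Appl. Math.}, 72:1321--1348, 2019. arXiv:1708.03401.

\bibitem{U} S.~Ulbrich. A sensitivity and adjoint calculus for discontinuous solutions of hyperbolic conservation laws with source terms. \emph{SIAM J. Control Optim.}, 41:740--797, 2002.

\bibitem{V} A.~I. Vol'pert. Spaces BV and quasilinear equations. \emph{Mat. Sb.}, 73(115):255--302, 1967.
\end{thebibliography}

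\end{document}
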